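\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\re}{\operatorname{Re}}

\title{On the classical CLT for rotations and step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the visits of the orbit of a random point under a fixed rotation of $\T^d$ to the cube $[0,\frac12[^d$. For $d$ large and for a dense set of Diophantine rotations, we prove that this count satisfies the classical central limit theorem, with the normalisation $\sqrt N$ and along the whole sequence of integers, and that it satisfies Donsker's invariance principle. More generally, every fractional Brownian motion of rational index is obtained in this way. The proof builds lattices of resonant frequencies on which the Fourier coefficients of the cube reproduce a prescribed spectral density. They come from the units of a number field, coupled by a congruence to the denominators of a continued fraction.
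\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

A rotation of a torus has no mixing property at all. Still, the ergodic sums $\varphi_N(x)=\sum_{n=0}^{N-1}\varphi(x+n\alpha)$ of a well chosen function can look like sums of independent variables. R. Burton and M. Denker \cite{BD} found functions with a Gaussian limit over every aperiodic system. M. Lacey \cite{La} obtained Brownian and fractional Brownian limits for continuous functions over rotations of the circle; see also \cite{Vo}, \cite{TW}. In these works the function is built scale after scale for the purpose. The question is how much of this behaviour survives when the function is elementary and given in advance, for instance when $\varphi_N$ counts the visits to a box.

On the circle the answer is limited by the Denjoy-Koksma inequality: the sums of a centered function of bounded variation are bounded along a subsequence. F. Huveneers \cite{Hu} and J.-P. Conze, S. Isola and S. Le Borgne \cite{CIL} found Gaussian limits along other subsequences. Conze and Le Borgne \cite{CL}, whose paper is our starting point, proved a self-normalised CLT along a set of density 1 under Diophantine conditions. For $\alpha$ of bounded type, the variance in their theorem is at most of order $\ln N$.

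We recall what is known in higher dimension. For almost every $\alpha\in\T^d$ the discrepancy with respect to boxes is $O((\ln N)^{d+\varepsilon})$ (J. Beck \cite{Be}). When $\alpha$ is random, Cauchy laws appear (H. Kesten \cite{Ke} for $d=1$, D. Dolgopyat and B. Fayad \cite{DF2} for random boxes). M. Levin \cite{Le} obtained Gaussian laws for algebraic lattices. All these normalisations are logarithmic. Dolgopyat and Fayad \cite[\S 3.2]{DF1} ask whether the discrepancy of a box can ever have a nontrivial limit law when the rotation is fixed and only $x$ is random. Smooth systems of zero entropy with the classical CLT have been constructed (\cite{DDKN}, \cite{CS}), but they are extensions whose fibres carry an exponentially mixing action.

Here we show that a rotation and a cube suffice. If $d$ is large enough, there are Diophantine vectors $\alpha\in\T^d$ such that, for $x$ uniformly distributed,
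$$\Bigl(\frac1{\sqrt N}\sum_{0\le n<Nt}\bigl(1_{[0,\frac12[^d}(x+n\alpha)-2^{-d}\bigr)\Bigr)_{t\in[0,1]}$$
converges in distribution to a non degenerate Brownian motion. For every rational $H\in\,]0,1[$, other rotations give the fractional Brownian motion of index $H$, with the normalisation $N^H$ (Theorem \ref{main}). The dimension given by the proof is very large, and $\alpha$ is the result of an inductive construction.

The difficulty is the following. The spectral measure of $\varphi$ has atoms of mass $|\hat\varphi(k)|^2$ at the points $k\cdot\alpha$. For a Brownian limit it must resemble Lebesgue measure at every small scale around 0. This requires an unbounded number of well calibrated resonances at each scale, and only $d$ real parameters are available. So the resonances have to be produced in large families. We make a whole sublattice of bounded rank resonant, and choose it so that the required density is obtained on a range of frequencies $[\theta^{1+c},\theta]$. A unit of a number field provides the correct scaling along this range. A continued fraction selects the useful frequencies, adjusts their amplitudes and makes their phases almost independent.

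Two ideas are borrowed. The lacunarity of the denominators as a source of Gaussian behaviour is the mechanism of \cite{Hu}, \cite{CIL}, \cite{CL}, and goes back to the CLT of R. Salem and A. Zygmund \cite{SZ}. Letting different coordinates act in turn on successive ranges of times is the idea of J.-C. Yoccoz's counterexample to the Denjoy-Koksma inequality on $\T^2$ \cite{Yo}, used also in \cite{Fa} and \cite{CC}.

The resonant lattices are built in Section \ref{secres}, starting from a proposition on linear forms which is proved in the Appendix. The theorem is stated in Section \ref{secclt} and deduced from two propositions: an abstract limit theorem and the construction of $\alpha$. Their proofs occupy Sections \ref{secproofclt} and \ref{secproofalpha}.

\section{\bf Resonances of step functions}\label{secres}

{\bf Notation.} We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\Z$, and $|k|$ for the sup norm of a vector. A family of integer vectors is {\it $n$-independent} if it satisfies no nontrivial linear relation with integer coefficients of modulus $\le n$.

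We fix a rational $H\in\,]0,1[$ and a number $\kappa>0$, which will determine the limiting variance. We put $\gamma=1-H$, call $b\ge2$ the denominator of $\gamma$, and set $r=b+4$. We also fix $s=1+3\varepsilon$, depending only on $\gamma$, with
$$1<s<2,\qquad \gamma s<1.$$
The letter $C$ denotes constants which do not depend on the parameters $L$, $\theta$, $n$, $N$ below. The relations $\sim$ and $o(\cdot)$ are uniform in the indices involved.

\subsection{\bf Fourier coefficients}

Let $\psi=1_{[0,\frac12[}-1_{[\frac12,1[}$ and, for $\Delta\subset\{1,\dots,d\}$, let $\psi_\Delta(x)=\prod_{i\in\Delta}\psi(x_i)$. We denote by $\mathcal C_d$ the space of real centered functions on $\T^d$ which are constant on each of the $2^d$ dyadic cubes of side $\frac12$. These are the functions
$$\varphi=\sum_{\Delta\ne\emptyset}c_\Delta(\varphi)\,\psi_\Delta.$$
We have $\hat\psi(k)=2/(\pi ik)$ for $k$ odd and $\hat\psi(k)=0$ for $k$ even. Put $\Pi(k)=\prod_i\max(1,|k_i|)$. If the nonzero coordinates of $k$ are odd and have their indices in exactly the set $\Delta$, then
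\begin{equation}\label{fourier}
|\hat\varphi(k)|=|c_\Delta(\varphi)|\,(2/\pi)^{\Card\Delta}\,\Pi(k)^{-1}.
\end{equation}
The other Fourier coefficients vanish. For a large constant $B$, chosen in Proposition \ref{lattice}, we define
$$w(k)=\begin{cases}\Pi(k)^{-1}&\text{if all nonzero coordinates of $k$ are odd,}\\ \Pi(k)^{-B}&\text{otherwise,}\end{cases}$$
and $W(k)=|k|^\varepsilon w(k)^s$. Thus $|\hat\varphi|\le Cw$. The second line only serves to make $\alpha$ Diophantine.

Since $|k|\le1/w(k)$, we have $W\le w^{1+2\varepsilon}$. Hence, in any fixed dimension,
\begin{equation}\label{tail}
\sum_kW(k)<\infty,\qquad \sum_{w(k)<1/X}W(k)\le CX^{-\varepsilon}.
\end{equation}
If $k',k''$ are nonzero and have disjoint supports, then $W(k'+k'')\le W(k')W(k'')$.

Unwanted small divisors will be controlled by the following lemma.

\begin{lem}\label{elem}
Let $X$ be a nonzero linear function of a point uniformly distributed in a symmetric convex body of dimension $n$, and let $t=\max X$. The density of $X$ is at most $n/t$. For $0<p<1$ and $y\in\R$,
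$$\E|y+X|^{-p}\le C_{n,p}\max(|y|,t)^{-p},$$
$$\E\|y+X\|^{-p}\le C_{n,p}\max(\|y\|,\min(t,1))^{-p}.$$
\end{lem}

\begin{proof}
Every section $\{X=\text{const}\}$ is the base of a cone contained in the body on which $X$ varies by at least $t$. This bounds the density. The inequalities are clear if $|y|\ge2t$, respectively $\|y\|\ge2t$. Otherwise they follow by integration from the bound on the density.
\end{proof}

\subsection{\bf A system of linear forms}

On a sublattice of $\Z^d$, the function $\Pi$ is essentially a product of linear forms. We first find suitable forms with real coefficients. Points of $\R^r$ are written $m=(h,m_1,\dots,m_{r-1})$. For a large real number $L$, put
$$R=e^L,\qquad \cO=\{m\in\Z^r:\ h\text{ odd},\ |m|\le e^{L^2}\}.$$

\begin{prop}\label{forms}
There is an integer $D_0=D_0(\gamma)$ with the following property. For every large $L$ there are linear forms $\ell_1,\dots,\ell_{D_0},\xi$ on $\R^r$, a positive number $\tau=o(1)$, and distinct vectors $m^1,\dots,m^I\in\Z^r$ with $h=1$, $|m^i|\le R$ and $L\le I\tau\le2L$, such that, with $F=|\ell_1\cdots\ell_{D_0}|^{-1}$:

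a) the coefficients of the $D_0+1$ forms are at most $R$ in modulus, and each form has modulus at least $R^{-2}|m|^{-r-1}$ at every $m\in\cO$;

b) $\xi(m^i)\sim e^{-i\tau}$ and $F(m^i)^2\sim\kappa\,\tau\,\xi(m^i)^{2\gamma}$;

c) any family of at most $\tau^{-1}\ln L$ consecutive vectors $m^i$ is $L$-independent;

d) the sum being over the $m\in\cO$ which are not multiples of one of the $m^i$,
$$\sum_m\Bigl(\frac{F(m)}{|\xi(m)|^\gamma}\,\max\bigl(1,|m|/R\bigr)^{2r}\Bigr)^{1/2}\le\frac1L.$$
\end{prop}

The proof is in the Appendix. By b), the masses $F(m^i)^2$ placed at the points $\xi(m^i)$ approximate the measure $\kappa\,u^{2\gamma-1}du$ on a range of frequencies of logarithmic length about $L$. By d), the other vectors are negligible. It is essential that $D_0$ does not depend on $L$.

\subsection{\bf Resonant lattices}\label{seclattice}

We now pass to integer coefficients, and add coordinates which make the lattice easy to handle.

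Let $E$ be a large integer, $D=D_0+rE$ and $g=8r+22$. For $\theta>0$ small, define $L$, and hence $R=e^L$, by
$$\theta^{-\gamma}=R^{\,gD_0/2+grE(E-1)/2+2(r-1)E}.$$
Thus $L=c\ln(1/\theta)$, with $c=c(\gamma,E)>0$. Choose odd integers $G\sim R^g$ and $R_0\sim R^2$, and define the real number $Q\sim R^{g/2}$ by
\begin{equation}\label{calib}
Q^{D_0}\,G^{rE(E-1)/2}\,R_0^{(r-1)E}=\theta^{-\gamma}.
\end{equation}
We put $\rho=\theta G^{-4E}$. Note that
\begin{equation}\label{thetaG}
\theta\le G^{-E^2},\qquad \rho\ge\theta^2.
\end{equation}

Apply Proposition \ref{forms}. Let $\tilde\ell_i$ be a form whose coefficients are integers within distance 1 of those of $Q\ell_i$, the coefficient of $h$ being odd and the others even. For $1\le t\le E$ put
$$A_tm=G^{t-1}\,(h,\ R_0h+2t\,m_1,\ \dots,\ R_0h+2t\,m_{r-1}).$$
Let $A=(\tilde\ell_1,\dots,\tilde\ell_{D_0},A_1,\dots,A_E)$, an injective map from $\R^r$ to $\R^D$. We define
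$$V=A\R^r,\qquad \cE=\{Am:\ m\in\cO,\ |m|\le G^{20}\},\qquad k^i=Am^i,$$
and a linear form on $V$ by $\xi_\theta(Am)=\theta\,\xi(m)$.

\begin{prop}\label{lattice}
Let $E$ be large enough in terms of $\gamma$, and $B$ large enough in terms of $\gamma$ and $E$. Then, for $\theta$ small:

1) Every $k\in\Z^D\setminus V$ is at distance at least $G^{-2}$ from $V$. Every homomorphism $V\cap\Z^D\to\T$ has the form $k\mapsto k\cdot u$ with $u\in\R^D$, $|u|\le G^{2-E}$.

2) If $k\in\cE$, all the coordinates of $k$ are odd, and
$$G\le|k|\le G^{2E},\qquad \theta G^{-E}\le|\xi_\theta(k)|\le\theta G^E,\qquad w(k)\le|\xi_\theta(k)|^\gamma.$$

3) We have $\xi_\theta(k^i)\sim\theta e^{-i\tau}$, $w(k^i)^2\sim\kappa\,\tau\,\xi_\theta(k^i)^{2\gamma}$ and
\begin{equation}\label{minor}
\sum_{k\in\cE\setminus\bigcup_i\Z k^i}\bigl(w(k)\,|\xi_\theta(k)|^{-\gamma}\bigr)^s\le\frac1L.
\end{equation}

4) $\displaystyle\sum_{k\in\cE}W(k)\le\theta^{\gamma s}G^{4E}$ \ and \ $\displaystyle\sum_{k\in(V\cap\Z^D)\setminus\cE}W(k)\le\rho^{\gamma s}$.
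\end{prop}

\begin{proof}
{\it The lattice.} Let $\Gamma'=\Z\times(\frac12\Z)^{r-1}$. Then $A\Gamma'\subset\Z^D$ and $A_1\Gamma'=\Z^r$. The map $G^{1-t}A_t$ and its inverse have norm $O(R_0)$. Hence, for $x\in\R^r$,
$$|A_{t+1}x|\le\tfrac12G^2|A_tx|,\qquad |\tilde\ell_i(x)|\le\tfrac12G^2|A_1x|,\qquad |Ax|\le G^E|x|.$$
Suppose that $k\in\Z^D$ and $|k-Ax|\le G^{-2}$. Subtracting an element of $A\Gamma'$, we may assume that the coordinates of $k$ corresponding to $A_1$ vanish. Then $|A_1x|\le G^{-2}$, so $|A_2x|\le\frac12$, and the coordinates of $k$ corresponding to $A_2$ vanish too. The same argument applies successively to $A_3,\dots,A_E$, and to the $\tilde\ell_i$. So $k=0$. This proves that $V\cap\Z^D=A\Gamma'$, and the bound on the distance.

A homomorphism $\Gamma'\to\T$ is given by a linear form with coefficients in $[0,2]$. Such a form can be written $m\mapsto u\cdot A_Em$ with $|u|\le CR_0G^{1-E}$. This completes the proof of 1). Also $|Am|\ge|A_2m|\ge G$ for $m\in\Gamma'\setminus\{0\}$.

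{\it Parities.} If $m\in\Z^r$ and $h$ is odd, all the coordinates of $Am$ are odd. For every other $m\in\Gamma'\setminus\{0\}$, some coordinate of $Am$ is even and nonzero. If $h$ is even and nonzero, take $h$ itself. If $h=0$, take a nonzero coordinate of $A_2m$. If $h$ and some $2m_i$ are odd, the numbers $R_0h+2m_i$ and $R_0h+6m_i$ are even and distinct.

{\it The weights.} For $m\in\Z^r$ with $h$ odd, (\ref{calib}) gives
$$w(Am)=\frac{\theta^\gamma}{\Theta(m)}\prod_{i=1}^{D_0}\frac Q{|\tilde\ell_i(m)|},\qquad \Theta(m)=|h|^E\prod_{i=1}^{r-1}\prod_{t=1}^E\Bigl|h+\frac{2t\,m_i}{R_0}\Bigr|.$$
We have $\Theta(m^i)\sim1$, and $\Theta(m)\ge1/C$ if $|m|\le R_0/(4E)$. In general, for each $i$ the $E$ numbers $h+2tm_i/R_0$ have modulus at least $1/R_0$. They form an arithmetic progression, so all but at most one have modulus at least $C^{-1}\max(|h|,|m_i|/R_0)$. Therefore
$$\Theta(m)\ge C^{-1}R_0^{1-r}\max(1,|m|/R_0)^{E-1}.$$

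If $|m|\le R_0^2$, then $\tilde\ell_i(m)\sim Q\ell_i(m)$, because by a) the relative error is at most $CR^2|m|^{r+2}/Q=O(1/R)$. With b), this gives the two equivalents in 3). It also gives
\begin{equation}\label{small}
w(Am)\le C\,\theta^\gamma F(m)\max(1,|m|/R)^{2r}\quad\text{for }|m|\le R_0^2.
\end{equation}
For $|m|>R_0^2$ we only use $|\tilde\ell_i(m)|\ge1$. If $E$ is large in terms of $r$ and $D_0$,
\begin{equation}\label{large}
w(Am)\le C\,\theta^\gamma Q^{D_0}R_0^{r-1}|m|^{-(E-1)/2}\le\theta^\gamma|m|^{-E/3}.
\end{equation}
Use (\ref{small}) with d), and (\ref{large}) with the lower bound for $|\xi|$ in a). We find that the sum in (\ref{minor}), with the exponent $\frac12$ instead of $s$, is at most $C/L$. This implies (\ref{minor}).

The last inequality of 2) follows from 3) and from $w(nk^i)=|n|^{-D}w(k^i)$ for $n$ odd. The other inequalities of 2) follow from a) and $|m|\le G^{20}$. Since $\Card\cE\le(3G^{20})^r$, they imply the first bound in 4).

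In the second sum of 4), by (\ref{large}), the vectors with odd coordinates contribute at most
$$\theta^{\gamma s}G^E\sum_{|m|>G^{20}}|m|^{1-E/3}\le\theta^{\gamma s}G^{-5E}\le\tfrac12\rho^{\gamma s}.$$
The others contribute at most $\sum_{|k|\ge G}\Pi(k)^{1-B}\le CG^{3-B}$. As $G\sim\theta^{-gc}$, this is less than $\rho/2$ if $B$ is large.
\end{proof}

\section{\bf A functional CLT and its application to rotations}\label{secclt}

\subsection{\bf Resonances and CLT}

\

{\it An abstract limit theorem}

Given $\varphi$ and $\alpha$, let $Z_N$ be the random element of $C[0,1]$ which takes the value $N^{-H}\varphi_n(x)$ at $n/N$, $0\le n\le N$, and is affine in between. The point $x$ is uniformly distributed on $\T^d$. Let $B_H$ be the fractional Brownian motion: the continuous centered Gaussian process with $B_H(0)=0$ and $\E(B_H(t)-B_H(t'))^2=|t-t'|^{2H}$. For $H=\frac12$ it is the standard Brownian motion.

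\begin{prop}\label{clt}
Let $\varphi\in L^2(\T^d)$ be real and centered. Suppose given vectors $k_i\in\Z^d$, positive numbers $\xi_i\to0$ with $k_i\cdot\alpha=\xi_i$ mod 1, and positive integers $n_i\to\infty$ with $n_i\xi_i\le\frac12$. Call {\rm principal} the vectors $\pm nk_i$, $1\le n\le n_i$. Assume that they are distinct and that:

(i) $|\hat\varphi(nk_i)|^2=c_n^2\,\mu_i\,\xi_i^{2\gamma}$ for $1\le n\le n_i$, where $c_n\ge0$, $\sum c_n<\infty$ and $0<\mu_i\to0$;

(ii) the measures $\sum_i\mu_i\,\delta_{N\xi_i}$ converge vaguely on $]0,\infty[$ to $du/u$ as $N\to\infty$;

(iii) for every $M$, the vectors $k_i$ with $1/M\le N\xi_i\le M$ are $M$-independent for $N$ large;

(iv) $\sum_k\bigl(|\hat\varphi(k)|\,\|k\cdot\alpha\|^{-\gamma}\bigr)^s<\infty$, the sum being over the non principal $k\ne0$.

Then $Z_N$ converges in distribution to $\sigma B_H$ and $N^{-H}\|\varphi_N\|_2\to\sigma$, where
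\begin{equation}\label{sigma}
\sigma^2=2\sum_{n\ge1}\frac{c_n^2}{n^{2\gamma}}\int_0^\infty\frac{\sin^2\pi u}{\pi^2u^2}\,u^{2\gamma-1}\,du.
\end{equation}
\end{prop}

This is proved in Section \ref{secproofclt}.

\vskip 2mm
{\it A rotation with prescribed resonances}

Let $E$, $B$, $D$, $c$ be as in Subsection \ref{seclattice}. Fix an odd integer $J\ge3$ with $gc(1+c)^J\ge3$. Let $d\ge JD$ and consider the blocks of coordinates
$$\Delta_j=\{(j-1)D+1,\dots,jD\},\qquad 1\le j\le J.$$
Starting from a small $\theta_1$, we define a sequence of {\it stages}. Stage $n$ consists of the objects of Subsection \ref{seclattice} for $\theta=\theta_n$. We give them the index $n$, and we place $V_n$, $\cE_n$ and the vectors $k_n^i$ in the block $\Delta_j$ with $j=n$ mod $J$. The next stage starts at the frequency where this one ends:
$$\theta_{n+1}=\theta_n\,e^{-I_n\tau_n}\le\theta_n^{1+c}.$$
So $L_n$ and $\ln G_n$ grow at least geometrically. For $\theta_1$ small,
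\begin{equation}\label{growth}
G_{n+1}\ge2G_n,\qquad \rho_{n+1}\le\tfrac12\rho_n,\qquad G_{n+J}\ge\theta_n^{-2}\ge\rho_n^{-1}.
\end{equation}
By 2) of Proposition \ref{lattice} and (\ref{thetaG}), the sets $\cE_n$ are disjoint.

\begin{prop}\label{alpha}
Let $E$ be large enough in terms of $\gamma$, and let $\mathcal U$ be a nonempty open subset of $\T^d$. If $\theta_1$ is small enough, there is $\alpha\in\mathcal U$ such that
\begin{equation}\label{res}
\|k\cdot\alpha-\xi_{\theta_n}(k)\|\le G_n^{-1}\,|\xi_{\theta_n}(k)|\quad\text{for all }n\ge1,\ k\in\cE_n,
\end{equation}
\begin{equation}\label{nonres}
\sum_{k\ne0,\ k\notin\bigcup_n\cE_n}\bigl(w(k)\,\|k\cdot\alpha\|^{-\gamma}\bigr)^s<\infty.
\end{equation}
\end{prop}

This is proved in Section \ref{secproofalpha}. We can now state and prove the main result. A vector $\alpha$ is {\it Diophantine} if $\|k\cdot\alpha\|\ge C^{-1}|k|^{-C}$ for some $C$ and all $k\ne0$. The rotation is then minimal and uniquely ergodic.

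\begin{thm}\label{main}
For every rational $H\in\,]0,1[$ there are integers $D$ and $J$ with the following property. Let $d\ge JD$ and $\sigma>0$. There is a dense set of Diophantine vectors $\alpha\in\T^d$ such that, for
$$\varphi=1_{[0,\frac12[^d}-2^{-d},$$
the process $Z_N$ converges in distribution in $C[0,1]$ to $\sigma B_H$ as $N\to\infty$, and $\|\varphi_N\|_2\sim\sigma N^H$. In particular, for $H=\frac12$, the classical CLT and Donsker's invariance principle hold.

For the same $\alpha$, if $\varphi\in\mathcal C_d$ and the coefficients $c_{\Delta_1}(\varphi),\dots,c_{\Delta_J}(\varphi)$ have a common modulus $c(\varphi)$, then $Z_N$ converges in distribution to $2^dc(\varphi)\,\sigma B_H$.
\end{thm}

\begin{proof}
The indicator of the cube is $2^{-d}\prod_i(1+\psi(x_i))$, so the first statement is the case $c(\varphi)=2^{-d}$ of the second. The integers $E$, $D$, $J$ depend only on $\gamma$. Let $\alpha$ be given by Proposition \ref{alpha}. By (\ref{res}), (\ref{nonres}) and 2) of Proposition \ref{lattice},
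$$\|k\cdot\alpha\|^\gamma\ge w(k)/C\ge|k|^{-Bd}/C\quad\text{for all }k\ne0.$$
So $\alpha$ is Diophantine.

We apply Proposition \ref{clt} to the vectors $k_n^i$ of all the stages, arranged in one sequence. By (\ref{res}) and 3) of Proposition \ref{lattice}, the vector $k=k_n^i$ has a frequency $\xi=k\cdot\alpha$ mod 1 which satisfies
\begin{equation}\label{nodes}
\xi\sim\theta_ne^{-i\tau_n},\qquad \mu:=\kappa^{-1}w(k)^2\,\xi^{-2\gamma}\sim\tau_n.
\end{equation}
We declare principal its multiples $\pm n'k$ with $1\le n'\le G_n^{20}/|m^i|$. The odd ones are exactly the multiples which belong to $\cE_n$. The number of these multiples tends to infinity, and $G_n^{20}\xi\le\frac12$ by (\ref{thetaG}). The principal vectors are distinct, because the vectors $k_n^i$ of a given block are distinct and share a coordinate equal to 1.

By (\ref{fourier}), (i) holds with $c_{n'}=c(\varphi)(2/\pi)^D\sqrt\kappa\;n'^{-D}$ for $n'$ odd and $c_{n'}=0$ for $n'$ even.

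The points $\ln\theta_n-i\tau_n$, for $n\ge1$ and $1\le i\le I_n$, subdivide a half-line into consecutive intervals of lengths $\tau_n\to0$. So (\ref{nodes}) gives (ii), by convergence of Riemann sums.

For $N$ large, the vectors in (iii) belong to at most two consecutive stages, which lie in different blocks. In each of these stages their indices belong to an interval of length $(2\ln M+1)/\tau_n$. So (iii) follows from c) of Proposition \ref{forms}.

Finally, (iv) follows from (\ref{nonres}), (\ref{res}) and (\ref{minor}), since $\sum_n1/L_n<\infty$. The variance (\ref{sigma}) is $c(\varphi)^2\kappa$ times a positive constant depending only on $\gamma$ and $D$. It remains to choose $\kappa$.
\end{proof}

\subsection{\bf Examples and remarks}

\

{\it Example 1.} Take $H=\frac12$ and $\sigma^2=2^{-d}(1-2^{-d})$. The visits of the sequence $(x+n\alpha)$ to the cube then have the same scaling limit as the visits of independent uniformly distributed points.

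{\it Example 2.} Let $\varphi$ be the sign of $\psi_{\Delta_1}+\dots+\psi_{\Delta_J}$. It is centered, takes the values $\pm1$, and $c(\varphi)=J^{-1}\|\sum_j\psi_{\Delta_j}\|_1>0$. For a suitable $\alpha$, the nearest neighbour walk $(\varphi_N)$ on $\Z$ has the same scaling limit as the simple random walk. This contrasts with the walk generated by $\psi$ on the circle, studied in \cite{Hu}.

\begin{rem}
The convergence in distribution persists if $x$ has any probability density $f$. The argument is Eagleson's \cite{Ea}. Since $Z_N(x+\alpha)-Z_N(x)\to0$ uniformly, $f$ can be replaced by any of its ergodic averages, and these tend to 1 in $L^1$.
\end{rem}

\begin{rem}
As $\alpha$ is Diophantine, every centered $C^\infty$ function has bounded ergodic sums. The Brownian behaviour is entirely due to the discontinuities of $\varphi$.
\end{rem}

\begin{rem}
The conclusion cannot hold for $d=1$, by the Denjoy-Koksma inequality, nor for a set of $\alpha$ of positive measure, by \cite{Be}. We do not know the least possible dimension. We do not know either whether a step function can produce an irrational index $H$.
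\end{rem}

\section{\bf Proof of Proposition \ref{clt} (functional CLT)}\label{secproofclt}

Let $\cD_N(t)=\sum_{n=0}^{N-1}e(nt)$. The Fourier coefficients of $\varphi_N$ are $\hat\varphi(k)\cD_N(k\cdot\alpha)$, and
$$|\cD_N(t)|\le\min(N,\|t\|^{-1})\le N^H\|t\|^{-\gamma}.$$
Let $s'>2$ be the exponent conjugate to $s$. The condition $\gamma s<1$ means that $s'H>1$.

\vskip 2mm
{\it The non principal part}

Let $f$ be the non principal part of the Fourier series of $\varphi$. By the Hausdorff-Young inequality, (iv) and dominated convergence,
\begin{equation}\label{rest}
N^{-H}\|f_N\|_{s'}\le\Bigl(\sum_k|\hat f(k)|^s\,|N^{-H}\cD_N(k\cdot\alpha)|^s\Bigr)^{1/s}\longrightarrow0.
\end{equation}

\vskip 2mm
{\it The principal part and tightness}

For $n,\nu\ge1$, let $f^{n,\nu}$ be the part of the series carried by the principal vectors $\pm nk_i$ with $2^{-\nu-1}<\xi_i\le2^{-\nu}$. By (ii), the sum of the corresponding $\mu_i$ is bounded uniformly in $\nu$. Moreover $\|n\xi_i\|\ge\xi_i$ for $n\le n_i$.

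Fix an even integer $p\ge s'$. By (iii), these vectors $k_i$ are $p$-independent for $\nu$ large. The moment of order $p$ of the ergodic sum $f_N^{n,\nu}$ is then the same as if the phases $k_i\cdot x$ were independent. Khintchine's inequality gives
\begin{equation}\label{blocks}
\|f^{n,\nu}_N\|_p\le C\|f^{n,\nu}_N\|_2\le C\,c_n\,2^{-\gamma\nu}\min(N,2^\nu).
\end{equation}
This also holds for the finitely many remaining $\nu$, which involve finitely many indices $i$. Summing over $n$ and $\nu$ and using (\ref{rest}), we get $\|\varphi_N\|_{s'}\le CN^H$. By stationarity,
$$\|Z_N(t)-Z_N(t')\|_{s'}\le C|t-t'|^H.$$
Since $s'H>1$, the sequence $(Z_N)$ is tight by Kolmogorov's criterion. Since $s'>2$, convergence in distribution will imply convergence of the variance.

\vskip 2mm
{\it Finite dimensional distributions}

Fix finitely many $t_j\in[0,1]$ and $y_j\in\R$, and let $X_N=N^{-H}\sum_jy_j\,\varphi_{\lfloor Nt_j\rfloor}$. Let $X_N^M$ be the part of $X_N$ carried by the vectors $\pm nk_i$ with $n\le M$ and $1/M\le N\xi_i\le M$. These vectors are principal for $N$ large. By (\ref{rest}) and (\ref{blocks}),
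\begin{equation}\label{trunc}
\limsup_N\|X_N-X_N^M\|_2\le C\Bigl(M^{-\gamma}+M^{-H}+\sum_{n>M}c_n\Bigr).
\end{equation}
We can write $X_N^M=\sum_iY_i(k_i\cdot x)$, where $Y_i$ is a real centered trigonometric polynomial of degree at most $M$ and $\|Y_i\|_\infty\le C_M\sqrt{\mu_i}$. This bound tends to 0, uniformly in the indices involved. By (i) and (ii), the variance of $X_N^M$ tends to
$$2\sum_{n\le M}c_n^2\int_{1/M}^M\Bigl|\sum_jy_j\,\frac{e(nut_j)-1}{2\pi nu}\Bigr|^2u^{2\gamma-1}\,du.$$
By (iii), any given moment of $X_N^M$ equals, for $N$ large, the moment computed with independent phases. The moments of a sum of independent, centered, uniformly small variables with convergent variance tend to the Gaussian moments. So $X_N^M$ is asymptotically Gaussian.

Let $M\to\infty$. By (\ref{trunc}), $X_N$ converges to the centered Gaussian law with variance
$$2\sum_{n\ge1}\frac{c_n^2}{n^{2\gamma}}\int_0^\infty\Bigl|\sum_jy_j\,\frac{e(ut_j)-1}{2\pi u}\Bigr|^2u^{2\gamma-1}\,du.$$
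For an increment between $t$ and $t'$, this equals $\sigma^2|t-t'|^{2H}$. So the limit process is $\sigma B_H$. \qed

\section{\bf Proof of Proposition \ref{alpha} (construction of the rotation)}\label{secproofalpha}

We obtain $\alpha$ as the limit of a sequence $(\alpha_n)$, while keeping under control the sums
$$\Phi_n=\sum_{k\ne0,\ k\notin\cE_1\cup\dots\cup\cE_n}W(k)\,\|k\cdot\alpha_n\|^{-\gamma s}.$$
Since $\gamma s<1$ and $\sum W(k)<\infty$, $\Phi_0$ is finite for almost every $\alpha_0$. We fix such a point $\alpha_0$ in $\mathcal U$. The constants $C$ below do not depend on $\theta_1$.

\vskip 2mm
{\it The perturbations}

We put $\alpha_n=\alpha_{n-1}+u_n+v_n+v_n'$, where $u_n$ and $v_n$ are supported in the block of stage $n$. By 1) of Proposition \ref{lattice}, we can choose $u_n$ with $|u_n|\le G_n^{2-E}$ and
$$k\cdot(\alpha_{n-1}+u_n)=\xi_{\theta_n}(k)\mod 1\qquad\text{for all }k\in V_n\cap\Z^d.$$
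The vector $v_n$ is orthogonal to $V_n$ and has Euclidean norm at most $1/G_n$. The vector $v'_n$ belongs to $[-\rho_n,\rho_n]^d$.

Let $k\in\cE_n$ and $n'\ge n$. The vectors $u_i$, $v_i$ with $n<i<n+J$ lie in other blocks. Hence, by (\ref{growth}),
$$\|k\cdot\alpha_{n'}-\xi_{\theta_n}(k)\|\le D|k|\Bigl(\sum_{i\ge n}\rho_i+\sum_{i\ge n+J}\frac2{G_i}\Bigr)\le6D\,\theta_nG_n^{-2E}.$$
As $|\xi_{\theta_n}(k)|\ge\theta_nG_n^{-E}$, the inequality (\ref{res}) at stage $n$ holds for every $\alpha_{n'}$ with $n'\ge n$, and for the limit $\alpha$. Also $|\alpha-\alpha_{n-1}|\le6/G_n$, so $\alpha\in\mathcal U$ if $\theta_1$ is small. All this is true for any choice of the $v_n$ and $v_n'$.

\vskip 2mm
{\it The induction}

We show that $v_n$, $v_n'$ can be chosen so that
\begin{equation}\label{induct}
\Phi_n+1\le C_1(\Phi_{n-1}+1),
\end{equation}
with a constant $C_1$ independent of $n$ and $\theta_1$. Assume that this has been done before stage $n$. If $\theta_1$ is small in terms of $C_1$ and $\Phi_0$, then $\Phi_{n-1}\le G_n^{\gamma/4}$. It follows that
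\begin{equation}\label{lower}
\|k\cdot\alpha_{n-1}\|\ge G_n^{-1/4}\,w(k)^{1/\gamma}\qquad\text{for all }k\ne0.
\end{equation}
For $k\in\cE_i$ with $i<n$, this comes instead from (\ref{res}) and 2) of Proposition \ref{lattice}.

We omit the index $n$ on the objects of stage $n$, and put $\alpha'=\alpha_{n-1}+u$. Write $k=k'+k''$, where $k'$ is the component of $k$ in the current block. Choose $(v,v')$ uniformly at random among the allowed values. If $k'\notin V$, the maximum of $k\cdot v$ is at least $G^{-3}$. Lemma \ref{elem} gives
\begin{equation}\label{expect}
\E\,\|k\cdot\alpha_n\|^{-\gamma s}\le C\max\bigl(\|k\cdot\alpha'\|,\ \rho,\ G^{-3}1_{k'\notin V}\bigr)^{-\gamma s}.
\end{equation}
Put $X=G^{4/\varepsilon}$ and $X'=G^{8E/\varepsilon}$. The following five cases cover all the terms of $\E\,\Phi_n$.

1) {\it $k'=0$ or $w(k)\ge1/X$.} Either $k\cdot u=0$, or, for $E$ large,
$$|k\cdot u|\le DXG^{2-E}\le\tfrac12G^{-1/4}X^{-1/\gamma}.$$
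In both cases (\ref{lower}) gives $\|k\cdot\alpha'\|\ge\frac12\|k\cdot\alpha_{n-1}\|$. These terms contribute at most $C\Phi_{n-1}$.

2) {\it $k'\notin V$ and $w(k)<1/X$.} By (\ref{expect}) and (\ref{tail}), the contribution is at most $CG^3X^{-\varepsilon}\le C$.

3) {\it $k'\in V\setminus\cE$ and $k'\ne0$.} We sum first over $k''$. By 4) of Proposition \ref{lattice}, the contribution is at most $C\rho^{-\gamma s}\sum_{k'}W(k')\le C$.

4) {\it $k'\in\cE$ and $w(k'')<1/X'$.} The contribution is at most
$$C\rho^{-\gamma s}\,\theta^{\gamma s}G^{4E}\,X'^{-\varepsilon}\le C.$$

5) {\it $k'\in\cE$, $k''\ne0$ and $w(k'')\ge1/X'$.} By (\ref{lower}) and (\ref{thetaG}), for $E$ large,
$$\|k''\cdot\alpha'\|=\|k''\cdot\alpha_{n-1}\|\ge2\theta^{1/2},\qquad \|k'\cdot\alpha'\|\le\theta G^E\le\theta^{1/2}.$$
So $\|k\cdot\alpha'\|\ge\theta^{1/2}$. The contribution is at most $C\theta^{\gamma s/2}G^{4E}$, which is bounded by (\ref{thetaG}).

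Hence $\E\,\Phi_n\le C(\Phi_{n-1}+1)$, and some choice of $(v,v')$ gives (\ref{induct}).

\vskip 2mm
{\it Conclusion}

Let $X_n=G_n^{\gamma/4}$ and $X_0=\frac12$. If $1/w(k)\le X_n$, then by (\ref{lower})
$$|k\cdot(\alpha-\alpha_{n-1})|\le6d\,G_n^{-3/4}\le\tfrac12G_n^{-1/2}\le\tfrac12\|k\cdot\alpha_{n-1}\|.$$
If $1/w(k)>X_{n-1}$, then $|k|\ge X_{n-1}^{1/(Bd)}$. So the terms of (\ref{nonres}) with $X_{n-1}<1/w(k)\le X_n$ have sum at most
$$2\,\Phi_{n-1}\,X_{n-1}^{-\varepsilon/(Bd)}.$$
By (\ref{induct}), $\Phi_n$ grows at most exponentially, whereas $\ln X_n$ grows at least geometrically. The series therefore converges. \qed

\section{\bf Appendix: proof of Proposition \ref{forms}}

There are five steps. We construct a number field with the right scaling, then a periodic labelling of its elements of small norm, then a continued fraction which amplifies prescribed labels. We define the forms, partly at random, and finally bound the unwanted terms.

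Let $T$ be an even integer with $L^3\le T\le L^3+2$, and put
$$M=\lceil\ln^2T\rceil,\qquad \tau=\frac{2b\ln T}M,\qquad j_1=\Bigl\lceil\frac L{2b\ln T}\Bigr\rceil,\qquad I=j_1M,$$
$$Y=T^{2b+2},\qquad U=\lceil\exp(L^{1/10})\rceil,\qquad K=\lceil L^{1/5}\rceil,\qquad \bar a=\exp(L^{1/3}).$$
Then $\tau\to0$ and $L\le I\tau\le2L$.

\vskip 2mm
{\it 1) A unit whose large conjugates are almost equal}

By Rouch\'e's theorem, the polynomial $X^{b+1}+TX-1$ has one root $\eta$ in the unit disc, with $0<\eta<1/T$, and $b$ roots $\zeta_1,\dots,\zeta_b$ of modulus $>1$. Its constant term is $-1$, so it is irreducible and $\eta$ is a unit of $\Lambda=\Z[\eta]$.

For $l\in\Lambda$, let $z(l)\in\mathbb C^b$ be the vector of the other conjugates of $l$, and put
$$\cN(l)=|l|\,|z(l)|^b.$$
This is at least the absolute value of the algebraic norm of $l$. So $\cN(l)\ge1$ for $l\ne0$.

Let $\Lambda^*$ be the set of $l\ne0$ with $|l|,|z(l)|\le e^{2L^2}$. On $\Lambda^*$, $|z(l)|$ ranges over $O(L^2)$ dyadic intervals $[y,2y[$. Two distinct elements with $|z|<2y$ differ by at least $(4y)^{-b}$. Hence, for $X\ge1$,
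\begin{equation}\label{count}
\Card\{l\in\Lambda^*:\cN(l)\le X\}\le CL^2X,\qquad \sum_{l\in\Lambda^*,\ \cN(l)\ge X}\cN(l)^{-2}\le\frac{CL^2}X.
\end{equation}

Let $\lambda=\eta^{2b}$ and $\mathbf 1=(1,\dots,1)$. We have $T\eta=1-\eta^{b+1}$ and $\zeta_i^b=-T+1/\zeta_i$. Since $T\ge L^3$, it follows that, uniformly for $j=O(L^2)$ and $l\ne0$,
\begin{equation}\label{unit}
\lambda^j\sim T^{-2bj},\qquad z(\lambda^j)=T^{2j}(\mathbf 1+o(1)),\qquad \cN(\lambda^jl)\sim\cN(l).
\end{equation}
As $T$ is even, there is a ring homomorphism $\pi:\Lambda\to\Z/2\Z$ with $\pi(\eta)=1$.

For $1\le i\le M$, take the real polynomial of degree $\le b$ which equals $Ye^{-i\tau}$ at $\eta$ and $Y$ at $\zeta_1,\dots,\zeta_b$. Replace its coefficients by integers at distance $\le2$, with an odd sum, and call $l_i\in\Lambda$ the value of the new polynomial at $\eta$. The values at the roots change by $O(T)$, and they were at least $T^2$.

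Extend the sequence to $i\in\Z$ by $l_{i+M}=\lambda l_i$. Then $\pi(l_i)=1$. For $jM<i\le(j+1)M$ and $j=O(L^2)$,
\begin{equation}\label{li}
l_i\sim Ye^{-i\tau},\qquad z(l_i)=YT^{2j}(\mathbf 1+o(1)),\qquad \cN(l_i)\le T^C.
\end{equation}

\vskip 2mm
{\it 2) A periodic labelling}

Let $P$ be the order of the group $\Lambda/(\lambda^K-1)\Lambda$. It is the absolute value of the norm of $\lambda^K-1$, so $P\sim\lambda^{-K}\sim T^{2bK}$. Let
$$\cS=\{l\in\Lambda^*:\ \cN(l)\le U^{b+2}\}.$$

\begin{lem}\label{label}
There is an additive homomorphism $\chi:\Lambda\to\Z/P\Z$, with $\chi(\lambda^Kl)=\chi(l)$ for all $l$, which has the following property. If $l,l'\in\cS$ and $\chi(l)=\chi(l')$, then $l=\lambda^{Kj}l'$ for an integer $j$ with $Kj=O(L^2)$.
\end{lem}

\begin{proof}
For each pair $l,l'\in\cS$, choose $j$ such that $l''=\lambda^{Kj}l'$ satisfies
$$\lambda^{K/2}\le|l''/l|\le\lambda^{-K/2}.$$
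Then $Kj=O(L^2)$, so $\cN(l'')\le2U^{b+2}$ by (\ref{unit}). Therefore
$$\cN(l-l'')\le C\max(|l|,|l''|)\,\frac{U^{b+2}}{\min(|l|,|l''|)}\le CU^{b+2}P^{1/2}.$$
Suppose that $l\ne l''$, and let $n$ be the order of $l-l''$ in $\Lambda/(\lambda^K-1)\Lambda$. The norm of $n(l-l'')$ is a nonzero multiple of $P$. Hence $n^{b+1}\ge P^{1/2}/(CU^{b+2})$, and $n$ exceeds any fixed power of $U$.

A character of $\Lambda/(\lambda^K-1)\Lambda$ chosen uniformly at random is trivial on $l-l''$ with probability $1/n$. By (\ref{count}), there are at most $U^C$ pairs. So some character is nontrivial on all these nonzero differences. We identify its values with elements of $\Z/P\Z$.
\end{proof}

\vskip 2mm
{\it 3) The continued fraction}

Put $P'=4UP$, so that $\ln P'=o(\ln\bar a)$. We define $\beta=[0;a_1,a_2,\dots]$, with convergents $p_n/q_n$, by groups of three partial quotients. Let $1\le t\le KM$.

Let $a_{3t-2}$ be the product of the primes which divide $P'$ and not $q_{3t-4}$ (with $q_{-1}=0$). Then $q_{3t-2}=a_{3t-2}q_{3t-3}+q_{3t-4}$ is prime to $P'$. So we can choose $a_{3t-1}\in[1,P']$ such that
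\begin{equation}\label{residue}
q_{3t-1}=1+4U\chi(l_t)\mod P'.
\end{equation}
Then put $a_{3t}=\lfloor\bar a\,\cN(l_t)^{1+\gamma/4}\rfloor$. For $n>3KM$, put $a_n=1$.

We call the pairs $(\bar q_t,\bar p_t)=(q_{3t-1},p_{3t-1})$, $1\le t\le KM$, the {\it selected} convergents. We have $\bar q_{t+1}\ge\lfloor\bar a\rfloor\,\bar q_t$ and $\ln\bar q_t=O(KM\ln\bar a)=o(L)$.

For $(q,p)\in\Z^2$ write $\delta=q\beta-p$. Recall that $q_n|q_n\beta-p_n|$ lies between $1/(a_{n+1}+2)$ and $1/a_{n+1}$. Hence
\begin{equation}\label{selected}
(\bar a\,|q\delta|)^{-1}\sim\cN(l_t)^{1+\gamma/4}\qquad\text{for }(q,p)=(\bar q_t,\bar p_t).
\end{equation}
By Legendre's theorem, a primitive pair with $q\ge1$ and $|q\delta|<\frac12$ is a convergent. So every primitive pair with $q\ge1$ which is not selected satisfies $|q\delta|\ge1/(P'+2)$.

A symmetric convex set of area $X$ contains $O(1+X)$ primitive vectors of $\Z^2$. (Order them by their arguments: two independent ones span with 0 a triangle of area at least $\frac12$.) So each dyadic range of $q$ contains $O(1+X)$ primitive pairs with $|q\delta|\le X$. Summing also over multiples, we obtain
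\begin{equation}\label{others}
\sum|q\delta|^{-2}\le CL^2P'^2,
\end{equation}
the sum being over the pairs with $1\le|q|\le e^{2L^2}$ which are not multiples of a selected convergent.

\vskip 2mm
{\it 4) The lattice and the forms}

Let $\Gamma$ be the group of the $(l,q,p,h)\in\Lambda\times\Z^3$ such that
\begin{equation}\label{gamma}
\pi(l)=h\mod2,\qquad q=h+4U\chi(l)\mod P'.
\end{equation}
Write $l=\sum_{i=0}^bx_i\eta^i$, and lift $\chi$ to a linear form $\tilde\chi$ in the $x_i$ with integer coefficients in $[0,P[$. We identify $\Gamma$ with $\Z^r$ by the coordinates
$$m=\Bigl(h,\ p,\ x_1,\dots,x_b,\ \frac{x_0+\dots+x_b-h}2,\ \frac{q-h-4U\tilde\chi(l)}{P'}\Bigr).$$
The linear map $m\mapsto(l,z(l),q,p,h)$ and its inverse have norm $e^{o(L)}$. For the inverse, note that the Vandermonde matrix of the roots has entries $O(T)$ and a determinant of modulus at least 1. If $m\in\cO$, then (\ref{gamma}) shows that $l\ne0$ and that $q$ is odd. So $l\in\Lambda^*$ and $1\le|q|\le e^{2L^2}$.

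For $i\in\Z$, let $t\in[1,KM]$ be congruent to $i$ modulo $KM$. Define $m^i$ as the point
$$(l,q,p,h)=(l_i,\bar q_t,\bar p_t,1).$$
It belongs to $\Gamma$, by (\ref{residue}) and the invariance of $\chi$. These points are distinct. For $1\le i\le I$, (\ref{li}) gives $|m^i|\le e^{L/b+o(L)}=o(R)$.

Any $M$ consecutive vectors $m^i$ have distinct $q$-coordinates. In increasing order, these have successive ratios at least $\lfloor\bar a\rfloor>2L$. So the vectors are $L$-independent. Since $M\ge\tau^{-1}\ln L$, this proves c).

We put $\xi=l/Y$, $Z_-=Y/T$, $Z_+=YT^{2j_1-1}$, and write $z=z(l)$. The forms $\ell_1,\dots,\ell_{D_0}$ are of three kinds:
\begin{itemize}
\item[--] four copies of each of $l$, $q$ and $\delta$;
\item[--] $b(4+\gamma)$ random forms $\ \re z_1+\frac1{2b}\re(\omega\cdot z)+Z_-\,\omega_0h$;
\item[--] $2r+8$ random forms $\ h+Z_+^{-1}\re(\omega\cdot z)+R^{-1}\omega'\cdot m$.
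\end{itemize}
Here $\omega$, $\omega_0$, $\omega'$ are uniformly distributed in the unit polydisc of $\mathbb C^b$, in $[-1,1]$ and in $[-1,1]^r$. They are independent, and chosen independently for each form. The rationality of $H$ is used here: $b(4+\gamma)$ is an integer.

Let $\Omega$ be the product, over the forms of the second kind, of the numbers $1+\frac1{2b}\re(\omega\cdot\mathbf 1)\in[\frac12,\frac32]$. To normalise, we multiply one of the copies of $q$ by $\bar a^4Y^\gamma/(\Omega\sqrt{\kappa\tau})$, a number between 1 and $e^{o(L)}$. Then
\begin{equation}\label{Fxi}
\frac{F(m)}{|\xi(m)|^\gamma}=\frac{\Omega\sqrt{\kappa\tau}}{|l|^{4+\gamma}\,(\bar a|q\delta|)^4}\ \prod_{\ell\text{ random}}|\ell(m)|^{-1}.
\end{equation}

Let $1\le i\le I$. By (\ref{li}), the forms of the third kind are $\sim1$ at $m^i$, and the product of the forms of the second kind is $\sim\Omega\,|z(l_i)|^{b(4+\gamma)}$. Moreover $\cN(l_i)\sim\cN(l_t)$ by (\ref{unit}). So (\ref{selected}) shows that (\ref{Fxi}) is $\sim\sqrt{\kappa\tau}$ at $m^i$. Together with (\ref{li}), this proves b), uniformly in the random parameters.

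The coefficients of all the forms are at most $e^{o(L)}$. For the non random forms, the lower bound in a) follows from
$$|l|\ge|z|^{-b},\qquad |q|\ge1,\qquad |q\delta|\ge(2+\max_na_n)^{-1}.$$
By Lemma \ref{elem}, the value of a random form at $m\in\cO$ has density at most $CR$. So a) fails with probability at most $CR^{-1}\sum_{m\ne0}|m|^{-r-1}=o(1)$.

\vskip 2mm
{\it 5) The unwanted terms}

We apply Lemma \ref{elem} with the exponent $\frac12$. For a form $\ell$ of the second, respectively third kind, $\E|\ell(m)|^{-1/2}$ is at most
$$C\max(|z|,Z_-|h|)^{-1/2},\quad\text{respectively}\quad C\max(|h|,|z|/Z_+,|m|/R)^{-1/2}.$$
By (\ref{Fxi}) and independence, the term of index $m$ in d) has expectation at most
\begin{equation}\label{majorant}
C\,\cN(l)^{-2-\gamma/2}\,(\bar a|q\delta|)^{-2}\,h^{-2}\,\min\Bigl(1,\frac{|z|}{Z_-|h|},\frac{Z_+}{|z|}\Bigr)^2.
\end{equation}
We sum this bound over three classes of vectors.

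{\it First class: $(q,p)$ is not a multiple of a selected convergent.} By (\ref{count}) and (\ref{others}), the sum is at most $CL^4P'^2\,\bar a^{-2}$.

{\it Second class: $(q,p)=n(\bar q_t,\bar p_t)$ and $\max(\cN(l),|n|,|h|)>U$.} By (\ref{selected}) and (\ref{li}), $(\bar a|q\delta|)^{-2}\le T^Cn^{-4}$. By (\ref{count}), the sum is at most $CKM\,T^CL^2/U$.

{\it Third class: $(q,p)=n(\bar q_t,\bar p_t)$ and $\cN(l),|n|,|h|\le U$.} By (\ref{residue}) and (\ref{gamma}),
$$n+4U\chi(nl_t)=h+4U\chi(l)\mod 4UP.$$
Since $|h-n|\le2U$, this forces $h=n$, and then $\chi(l)=\chi(nl_t)$. Both $l$ and $nl_t$ belong to $\cS$. By Lemma \ref{label}, $m=nm^i$ for an index $i$ with $jM<i\le(j+1)M$ and $j=O(L^2)$.

The values $0\le j<j_1$ are excluded from the sum in d). For the other values, (\ref{unit}), (\ref{li}) and (\ref{selected}) bound (\ref{majorant}) by
$$Cn^{-2}\,T^{2(2j+1)}\ \text{ if }j<0,\qquad Cn^{-2}\,T^{-2(2(j-j_1)+1)}\ \text{ if }j\ge j_1.$$
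So the sum over the third class is at most $CM/T^2$.

Each of the three bounds is $o(1/L)$. By Markov's inequality, d) holds with probability tending to 1. Hence a), b), c) and d) hold simultaneously for some value of the random parameters. \qed

\end{document}
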